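\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools,bbm}
\usepackage{float,algorithm,algorithmic}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\pr}{\text{pr}}

\title{Exact simulation of the bounded coalescent in linear time:\\ sharp intensity bounds and arbitrary sampling times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The bounded coalescent describes the genealogy of a sample whose common ancestor is known to be younger than a given age. Tang, Li and Palacios recently bounded its conditional intensity for a sample taken at a single time, and used the bound to simulate genealogies by thinning. With $k$ lineages, their bound can be too large by a factor of $k/2$, and their algorithm needs at least order $n^2$ operations for $n$ tips. We give a bound that is always within a factor of two, and a formula with relative error at most $2/k$. We then show that the bounded coalescent can be simulated exactly in $O(n)$ expected operations, which is optimal. This holds for arbitrary sampling times, with a constant that does not depend on those times, on the bound or on the effective population size trajectory. The same methods evaluate the likelihood of a serially sampled genealogy in nearly linear time.
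\end{abstract}

\begin{center}\small\textbf{Keywords:}
Bounded coalescent; Exact simulation; Heterochronous sampling; Point process; Thinning.
\end{center}

\section{Introduction}
In the coalescent with variable population size \citep{kingman,gt}, each pair of ancestral lineages merges at rate $1/N_e(t)$, where $N_e(t)$ is the effective population size $t$ time units ago. The bounded coalescent adds the condition that a single lineage remains at a known time $\tau$, such as the date on which a pathogen entered a host. This event can have arbitrarily small probability, so rejecting the genealogies that violate it can take arbitrarily long.

\citet{carson} gave a direct sampler that allows arbitrary sampling times. It is stated for constant population size, and a change of time transfers it to other trajectories. It propagates the whole distribution of the number of lineages from one sampling time to the next, which involves order $n^3$ transition probabilities when the $n$ sampling times are distinct. \citet{tang} treated a sample taken at a single time as a point process. They expressed its intensity through polynomials $f_k$, recalled in \eqref{eq:f} below, and proved in their Proposition~2 that
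\begin{equation}\label{eq:old}
f_{k-1}(x)/f_k(x)\le 1/(1-x)\qquad(0\le x<1).
\end{equation}
This inequality is the basis of their thinning algorithm. Every proposal made with $k$ lineages requires a sum of at least order $k$ terms, so the total cost is at least of order $n^2$. We show below that it is at least of order $n^3$ when the bound is tight. They list heterochronous sampling as a direction for future work.

In this work, we replace \eqref{eq:old} by sharp two-sided bounds (Theorem~\ref{thm:1}), which give a short linear-time sampler for a single sampling time. Our main result, Theorem~\ref{thm:2}, is an exact sampler of linear expected cost for all sampling times. Here the intensity depends on every sample that has yet to enter the genealogy. We show that it is nevertheless a very smooth function of the number of lineages, and that it is insensitive to small changes in the sampling times. It can therefore be approximated in sublinear time, and coalescences can be proposed in batches so that a better approximation is rarely needed.

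Several of our tools are standard. Thinning is due to \citet{lewis} and \citet{ogata}. Deciding an acceptance test from successively better bounds is the squeeze, or series, method \citep{devroye}. Our approximation scheme is a discrete version of the discontinuous Galerkin method \citep{cockburn}, and its stability proof follows the relative entropy method \citep{dafermos}.

Throughout, we assign unit cost to real arithmetic, comparisons, integer parts, elementary functions and uniform random variables. As in Algorithm~1 of \citet{tang}, the function $\Lambda(t)=\int_0^t du/N_e(u)$ and its inverse are assumed to be available, also at unit cost. The letter $C$ and the notation $O(\cdot)$ refer to absolute constants. All proofs are in the appendices.

\section{Bounded coalescent with arbitrary sampling times}
Let $n\ge2$ individuals be sampled at times $0=u_1\le\cdots\le u_n<\tau$, measured backwards and supplied in this order. We assume that $\Lambda$ is finite and strictly increasing on $[0,\tau]$. The \emph{position} of a time $t$ is $s=\Lambda(\tau)-\Lambda(t)$. The samples have positions $s_1\ge\cdots\ge s_n>0$, and we put $s_{n+1}=0$. As the position decreases, each sample adds a lineage, tied samples entering one at a time, and $k$ lineages coalesce at rate $c_k=\binom k2$. The bounded coalescent is this process conditioned on $T_{\rm MRCA}\le\tau$, that is, on having one lineage at position $0$. The merging pairs remain uniformly distributed under this condition, so only the coalescent times need attention.

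For $k\ge1$ and $s\ge s_{i+1}$, let $h^{(i)}_k(s)$ be the probability of ending with one lineage when there are $k$ lineages at position $s$ and samples $i+1,\ldots,n$ are \emph{pending}, meaning that they have yet to enter. With a dot denoting $d/ds$,
\begin{equation}\label{eq:h}
\dot h^{(i)}_k=c_k\bigl(h^{(i)}_{k-1}-h^{(i)}_k\bigr),\qquad h^{(i-1)}_k(s_i)=h^{(i)}_{k+1}(s_i),\qquad h^{(n)}_k(0)=\mathbbm 1(k=1).
\end{equation}
When no sample is pending, $h^{(n)}_k(s)=f_k(e^{-s})$, where \citep{tavare,tang}
\begin{equation}\label{eq:f}
f_k(x)=\sum_{j=1}^k(-1)^{j-1}(2j-1)\,x^{c_j}\prod_{m=1}^{j-1}\frac{k-m}{k+m}.
\end{equation}

\section{The bounded coalescent as a point process}
\subsection{Bounds on the conditional intensity}
For $k\ge2$ and $s>0$, suppressing $i$ where possible, define
\[
\psi_k=h_{k-1}/h_k,\qquad v_k=\log\psi_k,\qquad \lambda_k=c_k\psi_k,\qquad \rho_k=\lambda_k-c_k,
\]
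and put $\lambda_1=\rho_1=0$. By the Markov property, $\lambda_k$ is the conditional intensity of the bounded coalescent per unit of position. Per unit of time, it is $\lambda_k/N_e(t)$.

\begin{theorem}\label{thm:1}
Let $k\ge2$, $s>0$ and $x=e^{-s}$.
\begin{enumerate}
\item[(i)] We have
\[
\max\left\{1,\frac{2}{k(1-x)}\right\}\le\frac{f_{k-1}(x)}{f_k(x)}\le1+\frac{2x}{k(1-x)}.
\]
\item[(ii)] Let $\omega\in(0,\pi/2)$ solve $2\omega\tan\omega=(k-1)s$, and let $\mu_k(s)=(k-1)^2/(2\sin^2\omega)$. Then
\[
\left|c_k\frac{f_{k-1}(x)}{f_k(x)}-\mu_k(s)\right|\le k-1.
\]
\item[(iii)] For arbitrary sampling times and $s\ge s_{i+1}$, we have $1\le\psi^{(i)}_k(s)\le f_{k-1}(x)/f_k(x)$ and $\rho^{(i)}_k(s)\le C(s^{-1}+s^{-2})$.
\end{enumerate}
\end{theorem}

\begin{remark}[Sharpness]
The upper bound in (i) is at most twice the lower bound, and their ratio tends to one as $x\to0$ and as $x\to1$. It is therefore the smallest upper bound of the form $(a+bx)/(1-x)$, a family that includes \eqref{eq:old}. The left side of (ii) tends to $(k-1)/2$ as $s\to\infty$, so the error bound has the right order. An equation similar to that for $\omega$ appears in the large deviation analysis of \citet{dps}.
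\end{remark}

The next two lemmas hold for all sampling times, all $i$ and all positive $s\ge s_{i+1}$. We write $\nabla g_k=g_k-g_{k-1}$.

\begin{lemma}\label{lem:shape}
For $k\ge2$:
\begin{enumerate}
\item[(a)] $\rho_k\ge\rho_{k-1}$, and hence $\psi_k\ge1$ and $\lambda_k\ge\lambda_{k-1}$;
\item[(b)] $k\psi_k/(k+1)\le\psi_{k+1}\le\psi_k$;
\item[(c)] $-2/s\le\dot v_k\le0$;
\item[(d)] $1/\psi^{(i)}_k(s)\le(k-1)s+\sum_{j>i}s_j$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:smooth}
There is an absolute constant $a$ such that
\[
|\nabla^r\psi_k|\le2(r!)^a\,k^{-r}\psi_k\qquad(r\ge1,\ k\ge r+2).
\]
\end{lemma}

\subsection{Approximating the intensity}
By Lemma~\ref{lem:smooth}, the vector $(v_2,\ldots,v_n)$ is described to high accuracy by polylogarithmically many numbers. This description can be propagated in $s$ without amplifying errors. We call a data structure an \emph{$\epsilon$-table above $s_*$} if, when queried, it returns $v^{(i)}_k(s)$ with error at most $\epsilon$ for any $2\le k\le i$ and any $s\in[s_{i+1},s_i]$ with $s\ge s_*$.

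\begin{proposition}\label{prop:table}
Suppose that at most $n$ samples are given as $G$ distinct positions with multiplicities, all at least $s_*>0$. Let $0<\epsilon\le1/2$ and $\ell=\log(n/\epsilon)+\log(s_1/s_*)+s_1$. An $\epsilon$-table above $s_*$, with query cost $\ell^{O(1)}$, can be built deterministically in $n\ell^{O(1)}$ operations. If $\epsilon\ge1/n$, then $(G+n^{0.9})\ell^{O(1)}$ operations suffice.
\end{proposition}

To keep $\ell$ and $G$ small, we delete the samples nearest to the bound and round the other positions.

\begin{lemma}\label{lem:perturb}
(a) Let $0<s_*\le\min(1,s_1)$. Suppose that $n'$ samples have positions at least $s_*$, and that the other positions sum to $\Sigma$. Let $\tilde v$ belong to the model in which these other samples are deleted. For $2\le k\le i\le n'$ and $s\ge\max(s_*,s_{i+1})$,
\[
|v^{(i)}_k(s)-\tilde v^{(i)}_k(s)|\le\frac{2(n's_*+\Sigma)}{\{s_*\min(s,1)\}^{1/2}}.
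\]
(b) Let $0<\eta\le1$, and let $\bar s$ denote $s$ rounded up to the grid $\{s_1e^{-j\eta}:j=0,1,\ldots\}$. Let $\bar v$ belong to the model with positions $\bar s_1,\ldots,\bar s_n$. For $k\ge2$ and positive $s\in[s_{i+1},s_i]$,
\[
|v^{(i)}_k(s)-\bar v^{(i)}_k(\bar s)|\le C\eta\{1+\log(s_1/s_n)\}\log n.
\]
\end{lemma}

\subsection{Simulation with a single sampling time}
Suppose that $u_1=\cdots=u_n=0$. By Theorem~\ref{thm:1}(i), the intensity is dominated by
\[
\lambda^U_k(s)=c_k+(k-1)/(e^s-1).
\]
Each of the two terms can be simulated by inversion, and the first of the two events is the proposal. Theorem~\ref{thm:1}(ii) then settles most acceptance tests without evaluating $f_k$. No root finding is needed, because $y\le\mu_k(s)$ holds if and only if $y\le(k-1)^2/2$ or
\[
(k-1)s\le2\omega_y\tan\omega_y,\qquad\omega_y=\arcsin\{(k-1)(2y)^{-1/2}\}.
\]

\begin{algorithm}[H]
\caption{Bounded coalescent simulation with a single sampling time.}\label{alg:1}
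\begin{algorithmic}[1]
\REQUIRE $k=n$, $s=\Lambda(\tau)$.
\REPEAT
\STATE Draw independent $E_1,E_2\sim\mathrm{Exp}(1)$ and $U\sim\mathrm{Unif}(0,1)$.
\STATE $s\leftarrow\max\bigl[s-E_1/c_k,\ -\log\{1-(1-e^{-s})e^{-E_2/(k-1)}\}\bigr]$, and then $Y\leftarrow U\lambda^U_k(s)$.
\STATE Accept if $Y+k-1\le\mu_k(s)$, and reject if $Y-k+1>\mu_k(s)$. Otherwise, evaluate \eqref{eq:f} and accept if $Y\le\lambda_k(s)$.
\STATE On acceptance, $t_k\leftarrow\Lambda^{-1}\{\Lambda(\tau)-s\}$ and $k\leftarrow k-1$.
\UNTIL{$k=1$}
\end{algorithmic}
\end{algorithm}

\begin{corollary}\label{cor:iso}
Algorithm~\ref{alg:1} is exact. In expectation, it uses at most $2(n-1)$ proposals, $O(\log n)$ evaluations of \eqref{eq:f} and $O(n)$ operations. Thinning based on \eqref{eq:old} uses at least $\sum_{k=2}^n\{\Lambda(\tau)+2/k\}^{-1}$ proposals in expectation, and this sum is of order $n^2$ when $\Lambda(\tau)\le1/n$.
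\end{corollary}

\subsection{Simulation with arbitrary sampling times}\label{sec:general}
\begin{theorem}\label{thm:2}
There are an algorithm and an absolute constant $C$ such that, for every trajectory $N_e$, every bound $\tau$ and all sampling times $0=u_1\le\cdots\le u_n<\tau$, the algorithm returns an exact draw from the bounded coalescent in at most $Cn$ expected operations.
\end{theorem}

The order is optimal, since the output contains $n-1$ coalescent times.

The algorithm proceeds in \emph{rounds}. A round starts with at least two lineages at some position $2\sigma$ and ends at position $\sigma$. If there is only one lineage before a round, we jump to the next sample and admit it, or stop if none is pending. If there is only one lineage during a round, we jump to the next sample or to $\sigma$, whichever comes first.

A round is divided into \emph{windows}. Fix a small absolute constant $\zeta>0$, and put
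\[
\Delta_K=\zeta/(K^{3/2}+K^{1/2}/\sigma).
\]
To form a window from a state with $k\ge2$ lineages, move towards the bound, ignoring coalescences and admitting samples one at a time. Continue for as long as the position is at least $\sigma$ and the distance travelled is at most $\Delta_K$, where $K$ is the resulting number of lineages. A sample whose admission would violate this condition ends the window and remains pending. The length $\Delta$ and final count $K$ thus satisfy $\Delta\le\Delta_K$, and $\Delta\ge\Delta_{K+1}$ unless the window ends the round.

Let $K(z)$ be the count at distance $z\in[0,\Delta]$, still ignoring coalescences, and let $\psi_j$ refer to the end of the window. Given a number $\hat\psi$ with $\psi_K\le\hat\psi\le\exp(2K^{-1/2})\psi_K$, we repeat two steps until a proposal is accepted.

\begin{description}
\item[Step 1 (Poisson proposal).] Draw the points $z_1<\cdots<z_d$ of a Poisson process on $[0,\Delta]$ with intensity
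\[
\gamma(z)=\hat\psi\,c_{K(z)}\exp\left[\int_z^\Delta\{K(u)-1\}\,du\right].
\]
Let $\bar d=\int_0^\Delta\gamma(z)\,dz$ and $d_0=\lfloor\bar d\rfloor$.
\item[Step 2 (Acceptance).] Reject, and put $W=0$, if $K(z_l)\le l$ for some $l$. Otherwise, accept these points as the coalescences of the window with probability $W/(2Z)$, where
\[
W=\prod_{l=1}^d\frac{c_{K(z_l)-l+1}}{c_{K(z_l)}}\,\frac{\psi_{K-l+1}}{\hat\psi}\,e^{-(l-1)(\Delta-z_l)},\qquad Z=\prod_{l=1}^{d_0}\frac{\psi_{K-l+1}}{\hat\psi}.
\]
\end{description}

\begin{proposition}\label{prop:window}
If $\zeta$ is small enough, then $\bar d\le K^{1/2}$ and $W/(2Z)\le1$. Each proposal is accepted with probability at least $1/8$, and the accepted proposal has the law of the bounded coalescent on the window.
\end{proposition}

The purpose of $Z$ is cancellation. The ratio $W/Z$ contains only $|d-d_0|$ unknown values $\psi_j$, which is $O(K^{1/4})$ on average. We obtain these values, and $\hat\psi$, from a coarse table built for the round. Finer tables are built only when the uniform variable in the acceptance test is too close to $W/(2Z)$ for the outcome to be certain. Appendix~\ref{app:sim} specifies the accuracies.

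\section{Likelihood evaluation}
The likelihood of a genealogy that respects the bound is its standard coalescent likelihood divided by $\pr(T_{\rm MRCA}\le\tau)=h^{(1)}_1(s_1)$. Since $h_1^{(i)}$ does not depend on $s$, \eqref{eq:h} gives
\begin{equation}\label{eq:lik}
\log\pr(T_{\rm MRCA}\le\tau)=-\sum_{i=2}^nv^{(i)}_2(s_i).
\end{equation}

\begin{corollary}\label{cor:lik}
For arbitrary sampling times and $0<\epsilon\le1/2$, the quantity \eqref{eq:lik} can be computed deterministically with error at most $\epsilon$ in $n\{\log(n/\epsilon)\}^{O(1)}$ operations.
\end{corollary}

Because the error is on the logarithmic scale, the guarantee remains useful however small the bound probability is.

\section{Discussion}
Theorem~\ref{thm:2} shows that conditioning on the age of the root changes the cost of simulating a coalescent genealogy by at most a constant factor. Corollary~\ref{cor:lik} supplies the normalizing constant needed for likelihood-based inference of $N_e(t)$ from serial samples.

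Our guarantees count operations on real numbers, and we report no numerical experiments. Algorithm~\ref{alg:1} is easy to implement, although its few evaluations of the alternating sum \eqref{eq:f} may need extended precision. The constants in Theorem~\ref{thm:2} and Corollary~\ref{cor:lik} are large and have not been optimized. We have not treated finite-precision arithmetic, or simulation without access to $\Lambda^{-1}$.

\begin{thebibliography}{99}
\bibitem[Carson et~al.(2022)]{carson} J.~Carson, A.~Ledda, L.~Ferretti, M.~Keeling and X.~Didelot. The bounded coalescent model: conditioning a genealogy on a minimum root date. \emph{J. Theor. Biol.}, 548:111186, 2022.
\bibitem[Cockburn and Shu(2001)]{cockburn} B.~Cockburn and C.-W.~Shu. Runge--Kutta discontinuous Galerkin methods for convection-dominated problems. \emph{J. Sci. Comput.}, 16:173--261, 2001.
\bibitem[Dafermos(1979)]{dafermos} C.~M.~Dafermos. The second law of thermodynamics and stability. \emph{Arch. Ration. Mech. Anal.}, 70:167--179, 1979.
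\bibitem[Depperschmidt et~al.(2015)]{dps} A.~Depperschmidt, P.~Pfaffelhuber and A.~Scheuringer. Some large deviations in Kingman's coalescent. \emph{Electron. Commun. Probab.}, 20, 2015. arXiv:1311.0649.
\bibitem[Devroye(1986)]{devroye} L.~Devroye. \emph{Non-Uniform Random Variate Generation}. Springer, 1986.
\bibitem[Griffiths and Tavar\'e(1994)]{gt} R.~C.~Griffiths and S.~Tavar\'e. Sampling theory for neutral alleles in a varying environment. \emph{Phil. Trans. R. Soc. B}, 344:403--410, 1994.
\bibitem[Kingman(1982)]{kingman} J.~F.~C.~Kingman. The coalescent. \emph{Stochastic Process. Appl.}, 13:235--248, 1982.
\bibitem[Lewis and Shedler(1979)]{lewis} P.~A.~W.~Lewis and G.~S.~Shedler. Simulation of nonhomogeneous Poisson processes by thinning. \emph{Naval Res. Logist. Quart.}, 26:403--413, 1979.
\bibitem[Ogata(1981)]{ogata} Y.~Ogata. On Lewis' simulation method for point processes. \emph{IEEE Trans. Inform. Theory}, 27:23--31, 1981.
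\bibitem[Roosta-Khorasani and Sz\'ekely(2015)]{rs} F.~Roosta-Khorasani and G.~J.~Sz\'ekely. Schur properties of convolutions of gamma random variables. \emph{Metrika}, 78, 2015. arXiv:1601.04731.
\bibitem[Tang et~al.(2026)]{tang} B.~Tang, S.~Li and J.~A.~Palacios. Phylodynamic inference with the bounded coalescent: a point process perspective. arXiv:2609.29035, 2026.
\bibitem[Tavar\'e(1984)]{tavare} S.~Tavar\'e. Line-of-descent and genealogical processes, and their applications in population genetics models. \emph{Theor. Popul. Biol.}, 26:119--164, 1984.
\end{thebibliography}

\appendix
\numberwithin{equation}{section}

\section{Proofs of the intensity bounds}\label{app:bounds}
Write $\phi_k=\psi_k-1$ and $y_k=\rho_k-\rho_{k-1}$. By \eqref{eq:h}, $\dot h_k/h_k=\rho_k$. Between samples, therefore,
\begin{equation}\label{eq:flow}
\dot\psi_k=-\psi_ky_k,\qquad\dot\rho_k=-(c_k+\rho_k)(\rho_k-\rho_{k-1}).
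\end{equation}
Equivalently, $\dot v=F(v)$, where
\[
F_k(v)=c_{k-1}(e^{v_{k-1}}-1)-c_k(e^{v_k}-1).
\]
Terms with a zero coefficient, such as $c_1$, are omitted. When $s$ increases past a sample, $\psi$ is replaced by its \emph{shift} $(S\psi)_k=\psi_{k+1}$.

The $k$th equation involves only coordinates $k$ and $k-1$, and its right side is nondecreasing in the latter. Scalar comparison and induction on $k$ thus show that a supersolution which starts above a subsolution stays above it. We refer to this as \emph{comparison}.

To avoid the singularity at $s=0$ in the proofs of Lemmas~\ref{lem:shape} and~\ref{lem:smooth}, we start from $h^{(n)}_k(0)=\xi^{k-1}$ with $0<\xi<1$, so that $\psi_k(0)=1/\xi$ for all $k$. We then let $\xi\to0$ with $k$ and $s>0$ fixed.

\begin{proof}[Proof of Lemma~\ref{lem:shape} and Theorem~\ref{thm:1}(i)]
Properties (a) and (b) hold initially. The equations $\dot y_k=-\lambda_ky_k+\lambda_{k-1}y_{k-1}$ preserve nonnegativity. A shift turns $\rho_k$ into $\rho_{k+1}(k-1)/(k+1)$, a product of nonnegative nondecreasing sequences. This proves (a).

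For (b), put $\beta_k=k\psi_k/2$. From \eqref{eq:flow},
\begin{align*}
\frac d{ds}\log\frac{\psi_k}{\psi_{k+1}}&=\phi_k-c_{k+1}(\psi_k-\psi_{k+1})+c_{k-1}(\psi_{k-1}-\psi_k),\\
\frac d{ds}\log\frac{\beta_{k+1}}{\beta_k}&=1-k(\beta_{k+1}-\beta_k)+(k-2)(\beta_k-\beta_{k-1}).
\end{align*}
By induction on $k$, each derivative is positive whenever the corresponding logarithm is negative. Both logarithms therefore stay nonnegative. Shifts preserve (b) because $(k+1)/(k+2)\ge k/(k+1)$.

Let $g=1/(e^s-1)$, so that $\dot g=-g(1+g)$. Then $(k-1)g$ is a supersolution of the equation for $\rho_k$, because
\[
(k-1)\dot g+\{c_k+(k-1)g\}g=(c_k-k+1)g\ge0.
\]
It diverges at $s=0$, so $\rho^{(n)}_k\le(k-1)g$. This is the upper bound in Theorem~\ref{thm:1}(i). The lower bound follows from $\psi_k\ge1$ and $\beta^{(n)}_k\ge\beta^{(n)}_2=1/(1-x)$.

By (b), a shift lowers $\psi$. Comparison therefore gives
\begin{equation}\label{eq:up}
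\psi^{(i)}_k(s)\le\psi^{(n)}_k(s)\le1+\frac2{k(e^s-1)}\le1+\frac{2}{ks}.
\end{equation}
Also by (b), $\rho_{k-1}\ge c_{k-1}\phi_k$, so that $0\le y_k\le(k-1)\phi_k\le2/s$. This proves (c). Finally, $d(1/\psi_k)/ds=y_k/\psi_k\le k-1$, and the bound in (d) is preserved by the shift at $s_i$ because $ks_i=(k-1)s_i+s_i$. Thus (d) holds with $\xi$ added to its right side, and we let $\xi\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}(ii) and (iii)]
We identify $s$ as the mode of a sum of exponential variables. The device of adding a further exponential summand is standard for such sums; see, for example, \citet{rs}.

Fix $s$, and put $\rho=\rho^{(n)}_k(s)>0$ and $m_j=1/(c_j+\rho)$. Let $p$ be the density of a sum of independent exponential variables with means $m_1,\ldots,m_k$. The Laplace transform of $h^{(n)}_k$ is $z^{-1}\prod_{j=2}^kc_j/(c_j+z)$, so $p(u)\propto e^{-\rho u}h^{(n)}_k(u)$. Hence $(\log p)'(u)=\rho^{(n)}_k(u)-\rho$, which is nonincreasing and vanishes at $s$. Thus $p$ is maximal at $s$.

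Let $p_j$ be the convolution of $p$ with the exponential density of mean $m_j$. Laplace transforms give
\[
up(u)=\sum_{j=1}^km_jp_j(u),\qquad m_jp_j'=p-p_j.
\]
The numbers $w_j=1-p_j(s)/p(s)$ are nonnegative. Differentiating the first identity at $s$ shows that they sum to one, and evaluating it gives $s=\sum_jm_j(1-w_j)$. Since $m_1\ge\cdots\ge m_k$,
\begin{equation}\label{eq:mode}
\sum_{j=2}^k\frac1{c_j+\rho}\le s\le\sum_{j=1}^{k-1}\frac1{c_j+\rho}.
\end{equation}

Put $m=k-1$ and $I(\theta)=\int_0^m(u^2/2+\theta)^{-1}du$. This function is decreasing, and it equals $s$ at $\theta=\mu_k(s)-m^2/2=(m^2/2)\cot^2\omega$. For $2\le j\le k$ and $u\in[j-2,j-1]$, we have $c_j\le u^2/2+3m/2$, so \eqref{eq:mode} gives $I(\rho+3m/2)\le s$. For $1\le j\le m$ and $u\in[j-1,j]$, we have $c_j\ge u^2/2-m/2$, so either $\rho\le m/2$ or $s\le I(\rho-m/2)$. It follows that $-3m/2\le\rho-\theta\le m/2$. As $c_k+\rho-\mu_k(s)=m/2+\rho-\theta$, this proves (ii).

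The first claim of (iii) is contained in Lemma~\ref{lem:shape}(a) and \eqref{eq:up}. For the second, $c_j\ge(j-1)^2/2$ and \eqref{eq:mode} give $s\le1/\rho+\pi(2\rho)^{-1/2}$. Hence $\rho^{(i)}_k(s)\le\rho\le\max(2/s,2\pi^2/s^2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Put $A_r=2(r!)^a$, where $a\ge12$. The constants $C$ in this proof do not depend on $a$. We use induction on $r$, the case $r=1$ being a consequence of Lemma~\ref{lem:shape}(b).

Let $r\ge2$ and $z_k=k^r\nabla^r\psi_k/\psi_k$. We must show that $|z_k|\le A_r$. Initially $z_k=0$, and a shift replaces $z_k$ by $\{k/(k+1)\}^rz_{k+1}$. For $r+2\le k<4r^2$, the bound $|\nabla^r\psi_k|\le2^r\psi_{k-r}\le2^rr\psi_k$ gives $|z_k|\le r(8r^2)^r\le A_r$. By induction on $k$, it remains to show that \eqref{eq:flow} preserves $|z_k|\le A_r$ when $k\ge4r^2$ and $|z_{k-1}|\le A_r$.

The discrete Leibniz rule is $\nabla^r(fg)_k=\sum_j\binom rj\nabla^jf_{k-r+j}\nabla^{r-j}g_k$. Apply it to $\dot\psi=-\psi y$. The term $j=r$ cancels against the derivative of the denominator of $z_k$, leaving
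\begin{equation}\label{eq:z}
\dot z_k=-\frac{k^r}{\psi_k}\sum_{j=0}^{r-1}\binom rj\nabla^j\psi_{k-r+j}\,\nabla^{r+1-j}\rho_k.
\end{equation}
For $p\ge2$, the same rule gives
\begin{equation}\label{eq:rho}
\nabla^p\rho_k=c_k\nabla^p\psi_k+p(k-1)\nabla^{p-1}\psi_{k-1}+\binom p2\nabla^{p-2}\phi_{k-2}.
\end{equation}
Substitute \eqref{eq:rho} into \eqref{eq:z}, and write $\nabla^{r+1}\psi_k=\nabla^r\psi_k-\nabla^r\psi_{k-1}$. Differences of order $r$ occur only for $j=0,1$. Collecting them yields
\begin{equation}\label{eq:z2}
\dot z_k=c_k\psi_{k-r}\{-(1-\theta)z_k+\theta'z_{k-1}+\mathcal E/k\},
\end{equation}
where $\mathcal E$ contains the terms of lower order and
\[
\theta=\frac{r|\nabla\psi_{k-r+1}|}{\psi_{k-r}},\qquad\theta'=\left\{1-\frac{2(r+1)}k\right\}\left(\frac k{k-1}\right)^r\frac{\psi_{k-1}}{\psi_k}.
\]
Lemma~\ref{lem:shape}(b) and $(1-1/k)^{r+1}\ge1-(r+1)/k$ give $\theta\le r/(k-r+1)$ and $0\le\theta'\le1-(r+1)/(k-r-1)$. Therefore
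\begin{equation}\label{eq:damp}
1-\theta-\theta'\ge1/k.
\end{equation}

Since $k\ge4r^2$, every index $m\in[k-r-1,k]$ satisfies $(k/m)^{r+1}\le C$ and $\psi_m\le C\psi_k$. By the inductive hypothesis, the terms $j=0,1$ contribute at most $Cr^3A_{r-1}$ to $|\mathcal E|$. For $2\le p\le r-1$, we have $pA_{p-1}\le A_p$ and $p^2A_{p-2}\le A_p$, so \eqref{eq:rho} gives $|\nabla^p\rho_k|\le C\lambda_kA_pk^{-p}$. Hence
\[
\frac{|\mathcal E|}{A_r}\le\frac C{A_r}\left\{r^3A_{r-1}+\sum_{j=2}^{r-1}\binom rjA_jA_{r+1-j}\right\}\le C\left\{r^{3-a}+2(r-2)(r+1)(2/r)^{a-1}\right\}.
\]
The last step uses $j!(r+1-j)!/r!=(r+1)/\binom{r+1}j\le2/r$ for $2\le j\le r-1$. The right side tends to zero as $a\to\infty$, uniformly in $r\ge2$, so we may fix $a$ such that $|\mathcal E|\le A_r$. By \eqref{eq:z2} and \eqref{eq:damp}, $|z_k|$ is then nonincreasing whenever $|z_k|\ge A_r$.
\end{proof}

\section{Proofs of the approximation results}
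\begin{proof}[Proof of Proposition~\ref{prop:table}]
Let $\delta=e^{-C_1\ell}$, where $C_1$ is a large absolute constant, and put $r=\lceil\log_2(1/\delta)\rceil$, $H=8r^a$ and $R=r^2$. For $s\in[s_{i+1},s_i]$, we work with the indices $2\le k\le m$, where for now $m=i$. The equation $\dot v=F(v)$ is closed on these indices.

Partition them into blocks, starting from the top, so that the block with largest element $k$ has $w=\lceil k/H\rceil$ elements. There are $O(H\log n)$ blocks. Let $V$ be the space of vectors that are polynomials of degree at most $R$ on each block, and let $P$ be the orthogonal projection onto $V$ for the Euclidean norm $\|\cdot\|$. Vectors in $V$ are stored by their coefficients. Sums of polynomials over integer intervals have closed forms. A piecewise polynomial with $\ell^{O(1)}$ pieces and degree $\ell^{O(1)}$ can therefore be projected in $\ell^{O(1)}$ operations.

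\smallskip\noindent(i) \emph{Approximation.} We claim that $v$ is within $C\delta$ of $V$ in the maximum norm. Consider a block with largest element $k>H$, the other blocks being singletons. Here $w\le2k/H$, and Lemmas~\ref{lem:shape}(b) and~\ref{lem:smooth} bound the differences of order $r$ within the block by $4\psi_k(2r^a/k)^r$. Newton interpolation at the lowest $r$ points, or at all points if $w\le r$, thus approximates $\psi$ with error at most $4\psi_k(2r^aw/k)^r\le4\delta\psi_k$. So $\psi_j/\psi_k=1+p(j)+O(\delta)$, where $p$ has degree less than $r$ and $|p|\le1/2$ on the block. Taking $r$ terms of the series for $\log(1+p)$ proves the claim. In particular, $\|v-Pv\|\le Cn^{1/2}\delta$.

\smallskip\noindent(ii) \emph{Stability.} For any real vector $z$,
\begin{equation}\label{eq:energy}
\langle z-v,F(z)-F(v)\rangle\le0.
\end{equation}
To see this, put $b=z-v$, $b_{m+1}=0$ and $\Phi(u)=e^u-1-u\ge0$. By convexity of $\Phi$ and Lemma~\ref{lem:shape}(a), the left side equals
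\[
\sum_{k=2}^m\lambda_k\Phi'(b_k)(b_{k+1}-b_k)\le\sum_{k=2}^m\lambda_k\{\Phi(b_{k+1})-\Phi(b_k)\}=-\sum_{k=2}^m(\lambda_k-\lambda_{k-1})\Phi(b_k)\le0.
\]

\smallskip\noindent(iii) \emph{Projection of a difference.} If the partial sums of a vector $g$ on a block of size $w$ are bounded in modulus by $B$, then on that block
\begin{equation}\label{eq:inverse}
\|Pg\|_\infty\le CR^3B/w.
\end{equation}
It suffices to treat real $g$. The sequence $p=Pg$ has at most $R$ monotone runs, so summation by parts gives $\|p\|^2=\langle p,g\rangle\le(2R+1)B\|p\|_\infty$. Moreover, $w\|p\|_\infty^2\le CR^2\|p\|^2$. This is trivial if $w\le8R^2$. Otherwise we use Markov's inequality, $\max|p'|\le2R^2\max|p|/(w-1)$, with maxima over the real interval spanned by the block. It shows that $|p|\ge\|p\|_\infty/2$ at $w/(CR^2)$ or more integers of the block. The two estimates give \eqref{eq:inverse}.

\smallskip\noindent(iv) \emph{One step.} Suppose that $\hat v\in V$ satisfies $\|\hat v-v(s)\|\le1$, and put $\kappa=m+1/s$. Consider complex vectors $z$ in the span of $V$ with $\|z-\hat v\|_\infty\le1$. On each block, $z_k$ is within $4$ of the value $\beta$ of $\hat v$ at the top of the block. Let $T$ be a Taylor polynomial of the exponential function, of degree $O(r)$, with error at most $\delta$ on the disc of radius $4$. Define
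\[
\tilde\rho_k(z)=c_k\{e^\beta T(z_k-\beta)-1\},\qquad\tilde\rho_1=0,\qquad\tilde F_k=\tilde\rho_{k-1}-\tilde\rho_k.
\]
By \eqref{eq:up}, $|\tilde\rho_k|\le Ck\kappa$ and $|\tilde F_k-F_k|\le Ck\kappa\delta$. The partial sums of $\tilde F$ telescope, so \eqref{eq:inverse} gives $\|P\tilde F(z)\|_\infty\le\Gamma\kappa$, where $\Gamma=CR^3H\ge1$.

The solution of $\dot z=P\tilde F(z)$ with $z(s)=\hat v$ is therefore analytic, and within $1$ of $\hat v$, on the complex disc of radius $1/(\Gamma\kappa)$ about $s$. We take a step of length $1/(2\Gamma\kappa)$, shortened if a sample is reached, and store the Taylor polynomial of $z$ of degree $r$. By Cauchy's estimates, its error in the maximum norm is at most $2^{-r}\le\delta$ throughout the step. Its coefficients are found recursively from the differential equation, by polynomial arithmetic and projection, in $\ell^{O(1)}$ operations.

During the step, $b=z-v$ satisfies $\|b\|_\infty\le C$, by Lemma~\ref{lem:shape}(c). Since $z\in V$,
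\[
\frac12\frac d{ds}\|b\|^2=\langle b,F(z)-F(v)\rangle+\langle b,\tilde F(z)-F(z)\rangle+\langle v-Pv,\tilde F(z)\rangle\le Cn^2\kappa\delta,
\]
by (i) and \eqref{eq:energy}. Including the Taylor remainder, the squared error increases by at most $Cn^2\delta$ in one step.

\smallskip\noindent(v) \emph{The table.} Start at $s_0=\min(s_*,\delta/n)$. By Theorem~\ref{thm:1}(i), $v_k(s_0)=\log\{2/(ks_0)\}+O(\delta)$, so expanding $\log k$ on each block gives an initial $\hat v\in V$ with error $O(\delta)$ in each coordinate. At a position carrying $j$ samples, apply $S^j$ and project onto the new space $V$. Shifting does not increase the error, and by (i) and Pythagoras' theorem, projecting adds at most $Cn\delta^2$ to its square.

The number of steps and projections is
\begin{equation}\label{eq:steps}
O\left\{G+\Gamma\int_{s_0}^{s_1}(m+1/s)\,ds\right\}\le n(C_1\ell)^{O(1)}.
\end{equation}
For large $C_1$, the squared error thus never exceeds $\epsilon^2/2$, which also verifies the hypothesis of (iv) inductively. A query locates its step by binary search and evaluates the stored polynomial. Values of $i$ within a group of tied samples are obtained by shifting. This proves the first claim.

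\smallskip\noindent(vi) \emph{Lower accuracy.} Let $\epsilon\ge1/n$; we may assume that $n$ is large. From $s=n^{-0.1}$ onwards, use $m=\min(i,\lceil n^{0.9}\rceil)$, projecting once at the changeover, and approximate $v_k$ by zero for $k>m$. By Theorem~\ref{thm:1}(iii), these discarded coordinates satisfy $0\le v_k\le\rho_k/c_k\le Cn^{-1.6}$. The shift $S^j$ brings at most $j$ of them into the retained range, so all shifts together add at most $Cn\cdot n^{-3.2}\le\epsilon^2/2$ to the squared error. Now $\int m\,ds\le n^{0.9}+2n^{0.9}s_1$, and the left side of \eqref{eq:steps} is $(G+n^{0.9})\ell^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:perturb}]
(a) The reciprocals $q_k=1/\psi_k$ satisfy
\[
\dot q_k=c_k-(k-1)q_k-c_{k-1}q_k/q_{k-1}.
\]
Let $\tilde q$ belong to the reduced model. We claim that $\tilde q+\theta\tilde q^{1/2}$ is a supersolution for every constant $\theta>0$. Put $u=\theta\tilde q_k^{-1/2}$ and $p=\tilde q_k/\tilde q_{k-1}$, so that $1\le p\le k/(k-1)$ by Lemma~\ref{lem:shape}(b); take $p=1$ if $k=2$. The derivative of the proposed supersolution, minus the right side of the equation evaluated at it, is
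\[
\frac u2\left\{(k-1)\tilde q_k+c_k-c_{k-1}p-\frac{2c_{k-1}p(p^{1/2}-1)}{1+up^{1/2}}\right\}\ge\frac u2(c_k-c_{k-1}p^2)\ge0.
\]
Here we used $2p^{1/2}-1\le p$ and $k(k-2)\le(k-1)^2$.

By \eqref{eq:up}, $\tilde q_k(s)\ge1-e^{-s}\ge\min(s,1)/2$. Take $\theta=(n's_*+\Sigma)(2/s_*)^{1/2}$. Then \eqref{eq:up} and Lemma~\ref{lem:shape}(d) give
\[
\tilde q_k\le q_k\le\tilde q_k+\theta\tilde q_k^{1/2}
\]
at $s=s_*$, for $k\le i=n'$. Comparison and shifts preserve these inequalities for $k\le i$. Hence $0\le\log(q_k/\tilde q_k)\le\theta\tilde q_k^{-1/2}$, which gives the stated bound.

(b) We first note that, if $\|\dot z-F(z)\|_\infty\le\varrho$, then $\|z-v\|_\infty$ grows at rate at most $\varrho$. Indeed, for a scalar $\theta$ we have $F_k(v+\theta)-F_k(v)=-(e^\theta-1)(\lambda_k-\lambda_{k-1})$, so comparison applies to $z$ and $v\pm\theta(s)$ whenever $\theta\ge0$ and $\dot\theta=\varrho$. Shifts do not increase this norm. Next, Lemma~\ref{lem:shape}(a) and (b) give $\phi_k(k-1)/(k+1)\le\phi_{k+1}\le\phi_k$, and so
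\begin{equation}\label{eq:comm}
|F_k(Sv)-F_{k+1}(v)|=|k\phi_{k+1}-(k-1)\phi_k|\le\phi_k\le\phi_2.
\end{equation}

Replacing the argument $s$ by $\bar s$ changes $v^{(i)}$ by at most $2\eta$, by Lemma~\ref{lem:shape}(c). Now round the samples $j=i+1,\ldots,n$ one at a time, in this order, which keeps them sorted. Rounding sample $j$ postpones one shift from $s_j$ to $\bar s_j$. Apply the first observation to $z=Sv^{(j)}$ on $[s_j,\bar s_j]$. By \eqref{eq:comm}, all subsequent values change by at most
\[
(\bar s_j-s_j)\phi^{(j)}_2(s_j)\le2\eta s_j\phi^{(j)}_2(s_j).
\]
If $b_j$ of the samples $j+1,\ldots,n$ lie in $[s_j/2,s_j]$, then Lemma~\ref{lem:shape}(c) and \eqref{eq:up} give
\[
\phi^{(j)}_2(s_j)\le\phi^{(j+b_j)}_{2+b_j}(s_j/2)\le\frac4{(2+b_j)s_j}.
\]
For the samples in one dyadic interval, taken in decreasing order of index, $b_j$ is at least $0,1,2,\ldots$. Each such interval therefore contributes $O(\eta\log n)$, and $O\{1+\log(s_1/s_n)\}$ intervals contain samples.
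\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lik}]
It suffices to compute each term of \eqref{eq:lik} within $O(\epsilon')$, where $\epsilon'=\epsilon/(Cn)$. By \eqref{eq:up}, terms with $s_i\ge\log(2/\epsilon')$ can be replaced by zero. Group the others by dyadic intervals $(\sigma,2\sigma]$. For each nonempty group, put $s_*=\sigma(\epsilon'/n)^5$, and consider the model consisting of one additional sample at $2\sigma$ and the samples in $[s_*,2\sigma]$. Since $v^{(i)}$ depends only on the pending samples, Lemma~\ref{lem:perturb}(a) shows that this model gives the required terms within $O(\epsilon')$. Build an $\epsilon'$-table for it by Proposition~\ref{prop:table}. Here $\ell=O\{\log(n/\epsilon)\}$, and each sample belongs to $O\{\log(n/\epsilon)\}$ of these models.
\end{proof}

\section{Analysis of the simulation algorithms}\label{app:sim}
\begin{proof}[Proof of Corollary~\ref{cor:iso}]
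Line 3 generates the next point of a process with intensity $\lambda_k^U$. By Theorem~\ref{thm:1}(ii), line 4 accepts exactly when $Y\le\lambda_k(s)$, so the algorithm is an exact thinning scheme. By Theorem~\ref{thm:1}(i), each proposal is accepted with probability at least $1/2$. The sums \eqref{eq:f} cost $O(k)$ operations and are needed with probability at most $2(k-1)/c_k=4/k$. Summing over $k$ gives the three upper bounds. Under \eqref{eq:old}, the acceptance probability is $(1-x)\psi_k\le1-x+2x/k\le\Lambda(\tau)+2/k$, which gives the lower bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:window}]
We have $c_{K-d}=c_K-\sum_{l=1}^d(K-l)$. Under the bounded coalescent, the density of coalescences at $z_1<\cdots<z_d$, with $K(z_l)>l$ for all $l$, is therefore proportional to
\[
h_{K-d}\prod_{l=1}^dc_{K(z_l)-l+1}\exp\left[\int_{z_l}^\Delta\{K(u)-l\}\,du\right]=h_K\,W\prod_{l=1}^d\gamma(z_l),
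\]
where $h$ refers to the end of the window. Thus $W$ is proportional to the density of the target with respect to the proposal, and $Z$ does not depend on the proposal. By Lemma~\ref{lem:shape}(b),
\begin{equation}\label{eq:factor}
\exp(-2K^{-1/2})\le\frac{\psi_{K-l+1}}{\hat\psi}\le\frac K{K-l+1}.
\end{equation}
Since $c_{m-l+1}/c_m\le(K-l+1)/K$ for $l<m\le K$, it follows that $W\le1$.

The window ends at a position at least $\sigma$, and $K\Delta\le\zeta\le1$. So \eqref{eq:up} gives $\gamma(z)\le C\zeta c_{K(z)}K^{-3/2}/\Delta_K$, and hence
\[
\bar d\le C\zeta K^{1/2},\qquad\int_0^\Delta\frac{\gamma(z)}{K(z)-1}\,dz\le C\zeta K^{-1/2}.
\]
For small $\zeta$, \eqref{eq:factor} now shows that $1/2\le Z\le2$. In particular $W/(2Z)\le1$, and the rejection scheme is exact.

For every proposal, including those with $W=0$,
\[
1-W\le\sum_{l=1}^d\left\{\frac{2(l-1)}{K(z_l)-1}+2K^{-1/2}+(l-1)\Delta\right\}.
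\]
The number $l-1$ counts the points before $z_l$, so the first two factorial moments of the Poisson process give
\[
E(1-W)\le2\bar d\int_0^\Delta\frac{\gamma(z)}{K(z)-1}\,dz+2\bar dK^{-1/2}+\bar d^{\,2}\Delta\le C\zeta.
\]
For small $\zeta$, we obtain $E(W)\ge1/2$ and $E\{W/(2Z)\}\ge1/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Each window is determined by the current state and the sampling times. By Proposition~\ref{prop:window} and the Markov property, the output is exact provided that every acceptance test is decided correctly. We show how to do so at linear expected cost.

Let $\alpha=1/1000$, and let $\nu_0$ be a large absolute constant. The \emph{size} of a round that starts at $2\sigma$ with $k$ lineages is
\[
\nu=\nu_0+k+\sum_{j\text{ pending}}(s_j/\sigma)^\alpha.
\]
It is available at unit cost once the tail sums of $s_j^\alpha$ have been computed. In the round there are never more than $\nu$ lineages, even when coalescences are ignored, and at most $2\nu$ samples and coalescences occur. We prove that the sizes have expected sum $O(n)$ and that, given its initial state, a round has expected cost $O(\nu)$.

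\smallskip\noindent(i) \emph{Sum of the sizes.} Let $M(s)+1$ be the number of lineages at position $s$, and let $D(s)$ be the sum of the pending positions divided by $s$. By Lemma~\ref{lem:shape}(d), the current intensity $\lambda$ satisfies
\[
s\lambda\ge\frac{M^2}{2(M+D)}\ge\frac{M-D}2,
\]
with the fraction read as zero when $M=0$. We have $E\int\lambda\,ds=n-1$ and $\int D\,ds/s\le\sum_js_j\int_{s_j}^\infty ds/s^2=n$. Hence
\[
E\int_0^{s_1}M(s)\,\frac{ds}s\le3n.
\]
At most $n$ rounds start after a jump to a sample, and these have $k=2$. Any other round directly follows a round on $[2\sigma,4\sigma]$. If that round admitted $b$ samples, then $M\ge k-1-b$ throughout it, so
\[
k-1\le b+\frac1{\log2}\int_{2\sigma}^{4\sigma}M(s)\,\frac{ds}s.
\]
Thus $E\sum(k-1)=O(n)$, which also bounds the expected number of rounds. A pending sample has $s_j\le2\sigma$, and $\sigma$ at least halves from one round to the next. Each sample therefore contributes a bounded geometric series to the last term of $\nu$. It follows that $E\sum\nu=O(n)$.

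\smallskip\noindent(ii) \emph{Windows in one round.} Between samples, $\gamma$ is an exponential function, so Step 1 can be done by inversion in one pass. By Proposition~\ref{prop:window} and Wald's identity, a window that admits $b$ samples uses $O(b+K^{1/2})$ expected operations, apart from the values of $\psi$. The expected number of such values is at most $1+8E|d-d_0|=O(K^{1/4})$.

Leave aside the window that ends the round, whose cost is within the bounds below. A window with $K\sigma\le1$ has length at least $\sigma/(C\nu^{1/2})$, so there are $O(\nu^{1/2})$ of them. Over these windows, $\sum K^{1/2}=O(\nu)$ and $\sum K^{1/4}=O(\nu^{3/4})$.

A window with $K\sigma>1$ has length at least $K^{-3/2}/C$. Suppose that it starts with $k'\ge2$ lineages. If $k'\le K/2$, it admits at least $K/2$ samples. Otherwise, since $\lambda_j\ge c_j$, the intensity is at least $K^2/64$ until $k'/2$ coalescences have occurred. In both cases, the conditional expected number of samples and coalescences in the window is at least $K^{1/2}/C$. Hence $E\sum K^{1/2}=O(\nu)$ over these windows too. Those with $K>\nu^{1/2}$ therefore have $E\sum K^{1/4}=O(\nu^{7/8})$. Those with $K\le\nu^{1/2}$ number $O(\sigma\nu^{3/4})$, so they have $\sum K^{1/4}=O(\sigma\nu^{7/8})$.

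The round thus uses $O(\nu)$ expected operations apart from the values of $\psi$, and the expected number $Q$ of those values satisfies
\begin{equation}\label{eq:Q}
Q\le C\min\{\nu,(1+\sigma)\nu^{7/8}\}.
\end{equation}

\smallskip\noindent(iii) \emph{Tables for one round.} Suppose that we want the values of $v$ within $\epsilon\le\nu^{-0.9}$. If $\sigma\ge\log(2/\epsilon)$, then zero is a valid answer, by \eqref{eq:up}. Otherwise, regard the $k$ initial lineages as samples at $2\sigma$, and delete the pending samples below $s_*=\sigma(\epsilon/\nu)^5\le1$. By the definition of $\nu$, both $n'$ and $\Sigma/s_*$ in Lemma~\ref{lem:perturb}(a) are at most $\nu(\nu/\epsilon)^{5\alpha}$. On $[\sigma,2\sigma]$, deletion thus changes $v$ by at most
\[
4\nu(\nu/\epsilon)^{5\alpha}(\epsilon/\nu)^{5/2}\max(1,\sigma)^{1/2}\le\epsilon/3,
\]
provided that $\nu_0$ is large. Proposition~\ref{prop:table} applies to the reduced model with accuracy $\epsilon/3$ and $\ell=O\{\log(\nu/\epsilon)\}$.

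For $j\ge1$, \emph{level $j$} has accuracy $\epsilon_j=2^{-j}\nu^{-2}$. Building its table and making up to $\nu$ queries costs at most
\begin{equation}\label{eq:fine}
C\nu(\nu/\epsilon_j)^{6\alpha}\le C\nu^{1.02}2^{j/100}.
\end{equation}

\emph{Level $0$} is cheaper. If $\sigma\ge\log(2\nu^2)$, we take $\epsilon_0=\nu^{-2}$ and answer zero at unit cost. Otherwise we take $\epsilon_0=\nu^{-0.9}$, so that the reduced model has at most $\nu^{1.01}$ samples. We round their positions with $\eta=\nu^{-0.91}$, which by Lemma~\ref{lem:perturb}(b) adds an error of at most $\epsilon_0/3$. There are $G=O(\nu^{0.91}\log\nu)$ grid points, and their multiplicities are found by binary searches among the next $\lceil\nu^{1.01}\rceil$ pending samples. The second claim of Proposition~\ref{prop:table}, with $\lceil\nu^{1.01}\rceil$ in place of $n$, builds an $\epsilon_0/3$-table in $O(\nu^{0.92})$ operations. By \eqref{eq:Q}, the queries have expected total cost $\nu^{7/8}(\log\nu)^{O(1)}$.

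In both cases, level $0$ has expected cost $O(\nu)$, and \eqref{eq:Q} gives
\begin{equation}\label{eq:rare}
Q\epsilon_{j-1}\le C2^{-j}\nu^{-0.024}\qquad(j\ge1).
\end{equation}

\smallskip\noindent(iv) \emph{Acceptance tests.} If level $0$ returns $\hat v_K$, we use $\hat\psi=\exp(\hat v_K+\epsilon_0)$. This is admissible because $\epsilon_0\le K^{-1/2}$. For a proposal with $W>0$, draw $U\sim\mathrm{Unif}(0,1)$. Level $j$ determines $\log\{W/(2Z)\}$ within $\epsilon_j|d-d_0|$, using $|d-d_0|\le\nu$ queries. We try $j=0,1,\ldots$ until the comparison with $\log U$ is certain. This happens almost surely, and the decision is then the exact one.

The density of $\log U$ is at most one, so level $j-1$ leaves the test undecided with conditional probability at most $4\epsilon_{j-1}|d-d_0|$. The expected number of tests in the round that reach level $j$ is thus at most $4Q\epsilon_{j-1}$. By \eqref{eq:fine} and \eqref{eq:rare}, the levels $j\ge1$ have expected total cost at most
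\[
C\sum_{j\ge1}2^{-j}\nu^{-0.024}\,\nu^{1.02}2^{j/100}=O(\nu).
\]

Each round therefore has expected cost $O(\nu)$, and by (i) the total is $O(n)$. Converting between times and positions, and choosing the merging pairs, takes a further $O(n)$ operations.
\end{proof}

\end{document}
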